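\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\n}{\mathbf{n}}
\newcommand{\gm}{\mathfrak{g}}
\newcommand{\pS}{p_{\rm S}}
\newcommand{\supp}{{\rm supp}\,}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{assumption}{Assumptions}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large\bf Blowup up to the Strauss exponent for semilinear\\[3pt]
wave equations on non-stationary\\[4pt]
asymptotically flat space-times}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

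\begin{quote}\footnotesize
{\bf Abstract.}
Small data blowup is proved for wave equations with nonlinearity $|u|^p$, $1<p\le \pS(N)$, on asymptotically flat space-times in all dimensions $N\ge2$, with the Strauss-type lifespan bounds of Minkowski space. The metric may depend on time, needs no symmetry, and may decay at any power rate. An additional interior condition is needed only for $p=\pS(N)$ with $N=2,3$, and the d'Alembertian of a uniformly bounded metric satisfies it. The proof is a test function method whose conserved quantity comes from an exact nonnegative solution of the adjoint equation, built by a WKB expansion at null infinity.
\end{quote}

\section{Introduction}
This paper is concerned with the Cauchy problem
\begin{equation}\label{P}
\begin{cases}
Pu=|u|^p&\text{in}\ (0,T)\times\R^N,\\
(u,\n u)(0)=(\ep u_0,\ep u_1)&\text{in}\ \R^N,
\end{cases}
\end{equation}
where $N\ge2$, $p>1$, $u_0,u_1\in C_0^\infty(\R^N)$, $\ep>0$ is small, and
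\[
P=-g^{\alpha\beta}(t,x)\pa_\alpha\pa_\beta+b^\alpha(t,x)\pa_\alpha+V(t,x),\qquad \n=-g^{0\beta}\pa_\beta .
\]
Indices run from $0$ to $N$, and $x^0=t$. The Lorentzian metric $g$ tends to ${\bf m}={\rm diag}(-1,1,\dots,1)$ as $r=|x|\to\infty$. The motivating example is $P=-\Box_g$, which describes scalar waves around an isolated gravitating system. Our goal is the blowup half of the Strauss conjecture for \eqref{P}.

For $P=\Box:=\pa_t^2-\Delta$, the threshold for small data blowup is the positive root $\pS(N)$ of
\[
\gamma_{\rm S}(N,p)=2+(N+1)p-(N-1)p^2 .
\]
Blowup for $p\le\pS(N)$ is due to John \cite{J}, Glassey \cite{G}, Sideris \cite{Si}, Schaeffer \cite{Sc}, Yordanov--Zhang \cite{YZ} and Zhou \cite{Z}; for global existence see Georgiev--Lindblad--Sogge \cite{GLS}. For nontrivial nonnegative data the lifespan satisfies
\begin{equation}\label{life}
T_\ep\le
\begin{cases}
C\ep^{-2p(p-1)/\gamma_{\rm S}(N,p)}&\text{if}\ 1<p<\pS(N),\\
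\exp(C\ep^{-p(p-1)})&\text{if}\ p=\pS(N)
\end{cases}
\end{equation}
(see Takamura--Wakasa \cite{TW}, Ikeda--Sobajima--Wakasa \cite{ISW} and their references).

On curved backgrounds the existence theory is quite general when $N=3,4$. Metcalfe--Wang \cite{MW} obtained global solutions for $p>\pS(N)$ on non-stationary asymptotically flat space-times, assuming a local energy estimate and that the long range part of the metric is radial. In the same setting Wang \cite{W} gave lower bounds for $T_\ep$ when $2\le p\le\pS(N)$.

The blowup results for fixed data concern much more special backgrounds. For $P=\pa_t^2-\Delta_\gm$ with a Riemannian metric $\gm(x)$, Wakasa--Yordanov \cite{WY} treated the critical case for exponentially decaying perturbations of the Euclidean metric. Liu--Wang \cite{LW1} proved \eqref{life} for exponentially decaying perturbations of radial long range metrics, and they raised the problem of replacing exponential decay by short range polynomial decay \cite[Remark 1.2]{LW1}. For the Schwarzschild metric we refer to Lin--Lai--Ming \cite{LLM} and Lai--Zhou \cite{LZ}. For the flat metric with nonnegative, time-independent, short range damping and potential, the critical case was settled recently by Ikeda--Tu--Wang \cite{ITW}.

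The result closest to ours is due to Liu--Wang \cite{LW2}, whose decay assumption on $g$ is the one used below. For $p<\pS(N)$ they constructed small data that blow up, provided that $g$ is spherically symmetric or satisfies $\pa_\beta(|\det g|^{1/2}g^{0\beta})=0$. Their data are designed for each $\ep$, with supports escaping to infinity as $\ep\to0$. Here we remove the structural condition, treat fixed data, and reach $p=\pS(N)$.

We now list the conditions on $P$. We write $\pa^k$ for derivatives of order $k$ in $(t,x)$, and $P^*$ for the formal adjoint with respect to $dx\,dt$.
\begin{assumption}\leavevmode
\begin{itemize}
\item[\bf(A1)] The coefficients are real and smooth on $[0,\infty)\times\R^N$, the matrix $(g^{\alpha\beta})$ is symmetric with signature $(-,+,\dots,+)$, and $g^{00}<0$.
\item[\bf(A2)] There are $\rho,R_0>0$ such that for all $k\ge0$, $t\ge0$ and $r\ge R_0$,
\[
|\pa^k(g^{\alpha\beta}-{\bf m}^{\alpha\beta})|+r|\pa^kb^\alpha|+r^2|\pa^kV|\le C_kr^{-\rho-k}.
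\]
\item[\bf(A3)] There are $\rho>0$ and a smooth function $h$ such that, on $[0,\infty)\times\R^N$, $P^*h=0$, $C^{-1}\le h\le C$ and
\[
|g^{\alpha\beta}-{\bf m}^{\alpha\beta}|+\langle x\rangle\big(|\pa g^{\alpha\beta}|+|b^\alpha|+|\pa h|\big)\le C\langle x\rangle^{-\rho}.
\]
\end{itemize}
\end{assumption}
By decreasing $\rho$, we may and do assume that $\rho\in(0,1/3)$ is irrational. For $P=-\Box_g$, {\bf(A3)} follows from {\bf(A2)} with $h=|\det(g_{\alpha\beta})|^{1/2}$ as soon as $g_{\alpha\beta}$, $g^{\alpha\beta}$ and $\pa g^{\alpha\beta}$ are bounded.

Let $K=\supp u_0\cup\supp u_1$, and let $J$ be the causal future of $\{0\}\times K$. Let $v$ solve $Pv=0$ with $(v,\n v)(0)=(u_0,u_1)$. For a $C^2$ function $\Psi$ we put
\[
Q_\Psi(v;t)=\int_{\R^N}\Big(\Psi\,\n v-v\,\n\Psi+(\pa_\beta g^{0\beta}+b^0)v\Psi\Big)dx .
\]
Integration by parts gives
\begin{equation}\label{green}
\frac{d}{dt}Q_\Psi(v;t)=-\int_{\R^N}vP^*\Psi\,dx .
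\end{equation}

\begin{definition}
Let $q_*=\frac{2(N+1)}{N-1}$. A {\it weak solution} of \eqref{P} in $(0,T)$ is a function $u\in L^{q_*}_{\rm loc}([0,T)\times\R^N)$ supported in $J$ such that
\begin{equation}\label{weak}
\ep Q_\Psi(v;0)+\iint|u|^p\Psi\,dx\,dt=\iint uP^*\Psi\,dx\,dt
\end{equation}
for all $\Psi\in C_0^2([0,T)\times\R^N)$. The lifespan $T_\ep$ is the supremum of such $T$.
\end{definition}

The local theory is standard and is recalled in the Appendix.
\begin{proposition}\label{prop:local}
Assume {\bf(A1)} and one of {\bf(A2)}, {\bf(A3)}, and let $1<p\le\pS(N)$. Then
\begin{equation}\label{cone}
J\subset\{r\le t+C(1+t)^{1-\rho}\},
\end{equation}
and weak solutions are unique. For each fixed $T$ and all small $\ep$ one has $T_\ep>T$ and $\|u-\ep v\|_{L^{q_*}((0,T)\times\R^N)}\le C_T\ep^p$.
\end{proposition}

Our main result reads as follows.
\begin{theorem}\label{thm:main}
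Assume {\bf(A1)} and {\bf(A2)}, and let $1<p\le\pS(N)$. If $p=\pS(N)$ and $N\le3$, assume also {\bf(A3)}. Suppose that
\begin{equation}\label{data}
u_0,u_1\ge0,\qquad J\ \text{is not contained in any cylinder}\ \{r\le R\}.
\end{equation}
Then there are $\ep_0,C>0$ such that \eqref{life} holds for all $\ep\in(0,\ep_0]$. More generally, this conclusion holds for every $(u_0,u_1)$ in an open dense subset $\mathcal R$ of $C_0^\infty(\R^N)^2$, independent of $p$, which contains all pairs satisfying \eqref{data}.
\end{theorem}
\begin{remark}
The second condition in \eqref{data} excludes only zero data and data that send no signal to infinity, such as data inside a black hole. The set $\mathcal R$ is given in Definition \ref{def:R}.
\end{remark}

For static metrics we obtain the following statement. Case (ii) solves the problem of \cite{LW1} mentioned above, and case (i) allows a non-radial long range part.
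\begin{corollary}\label{cor}
Let $\gm$ be a smooth Riemannian metric on $\R^N$ and $P=\pa_t^2-\Delta_\gm$. Assume that for some $\rho>0$ and all large $r$, either
\begin{itemize}
\item[\rm(i)] $|\nabla^k(\gm_{ij}-\delta_{ij})|\le C_kr^{-\rho-k}$ for all $k\ge0$, or
\item[\rm(ii)] $\gm=\lambda(r)^2dr^2+r^2d\omega^2+\gm_2$ with $|\lambda-1|+r|\lambda'|+r|\gm_2|+r^2|\nabla\gm_2|\le Cr^{-\rho}$.
\end{itemize}
If $1<p\le\pS(N)$, $u_0,u_1\ge0$ and $u_0+u_1\not\equiv0$, then \eqref{life} holds for small $\ep$.
\end{corollary}

\begin{remark}
We comment on the scope of these results.
\begin{itemize}
\item[(i)] For $N=3,4$ and space-times that also satisfy the hypotheses of \cite{MW,W}, the critical exponent is thus exactly $\pS(N)$. On these space-times \eqref{life} matches the lower bounds of \cite{W} for $N=3$, $2\le p<1+\sqrt2$ and for $N=4$, $p=2$.
\item[(ii)] No nontrapping, spectral or local energy assumption is made, and $b^\alpha$, $V$ have no sign. If $p<\pS(N)$ or $N\ge4$, all test functions used for $u$ in the proof of Theorem \ref{thm:main} are supported in $\{r>R_0\}$. The solution therefore cannot be continued beyond \eqref{life} even in that region alone.
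\item[(iii)] For $N=2,3$ and $p=\pS(N)$ we make no claim without {\bf(A3)}. We also do not treat the merely Dini-type decay allowed in \cite{MW}, or the rough coefficients allowed in \cite{ITW}.
\end{itemize}
\end{remark}

Let us describe the method. The starting point is the idea of Sobajima--Tsutaya--Wakasugi \cite{STW}, which builds on \cite{ISW,YZ}. A positive solution $\Phi$ of the linear equation, obtained by a WKB approximation, provides a conserved quantity $Q_\Phi$ that forces $u$ to concentrate near the light cone. In \cite{STW} the coefficients depend only on $t$, so that variables can be separated. Here we use instead an outgoing solution $s\approx t-r$ of the eikonal equation and a progressing wave expansion in the sense of Hadamard (see \cite{F1}). This gives exact solutions of $P^*\Phi=0$ of the form
\[
\Phi\approx r^{-\frac{N-1}2}A(\omega)F(s),\qquad \omega=x/r,
\]
in a strip $s_0\le s\le s_1$ for large $t$. They vanish on the inner side of the null hypersurface $s=s_1$, so the interior geometry does not affect their positivity. To find the sign of $Q_\Phi$, we follow the first light ray from $K$ that reaches infinity.

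In the critical case, \cite{WY,LW1,ITW} use exact solutions $e^{-\lambda t}\phi_\lambda(x)$ with bounds uniform as $\lambda\to0$. We avoid them by working only on the scales between $T^{1-\kappa}$ and $T$. There the flat test functions are accurate enough, and the number of dyadic scales is still comparable to $\log T$.

Section \ref{sec:pre} contains the WKB construction. Section \ref{sec:Q} studies the resulting conserved quantities, and Section \ref{sec:test} completes the proofs of Theorem \ref{thm:main} and Corollary \ref{cor}.

\section{Preliminaries}\label{sec:pre}
In this section and the next we assume {\bf(A1)} and {\bf(A2)}. Put $\nu=\frac{N-1}2$, $q=t-r$, $L=\pa_t+\pa_r$ and
\[
\Gamma=\{t\ge t_0,\ |q|<\delta_0t\},\qquad 0<\delta_0\le\tfrac12,\quad t_0\ge2R_0 .
\]
We shall decrease $\delta_0$ and increase $t_0$ finitely many times. Let $S^m$ be the space of smooth $f$ on $\Gamma$ with $|\pa^kf|\le C_kt^{m-k}$ for all $k$, and let $S^{-\infty}=\bigcap_mS^m$. By Borel's lemma, a series whose terms have orders decreasing to $-\infty$ has an asymptotic sum. Note that
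\[
P^*=-g^{\alpha\beta}\pa_\alpha\pa_\beta+\tilde b^\alpha\pa_\alpha+\tilde V,\qquad \tilde b^\alpha\in S^{-1-\rho},\quad\tilde V\in S^{-2-\rho}.
\]

\begin{lemma}\label{lem:first}
{\rm(i)} If $m<0$, $m\ne-1$ and $f\in S^m$, then $Ly=f$ has a solution $y\in S^{m+1}$.

{\rm(ii)} Let $G(t,x,\theta,\xi)$ be smooth on $\Gamma\times\{|\theta|+|\xi|\le c\}$ and bounded in $S^0$ together with each of its $(\theta,\xi)$-derivatives. If $G(t,x,0,0)=0$ and $f\in S^{-\infty}$, then
\[
\pa_ty=G(t,x,y/t,\nabla y)+f
\]
has a solution $y\in S^{-\infty}$, after shrinking $\Gamma$.
\end{lemma}
\begin{proof}
(i) In the coordinates $(t,q,\omega)$ we have $L=\pa_t$. For $m<-1$ take $y=-\int_t^\infty f(\tau,q,\omega)\,d\tau$. For $-1<m<0$ write $f=f(t,0,\omega)+qf_1$ with $f_1\in S^{m-1}$. Solve $Ly_1=f_1$ by the first case and take $y=\int_{t_0}^tf(\tau,0,\omega)\,d\tau+qy_1$.

(ii) Put $\tau=\log t$, $z=x/t$ and $y=t\theta(\tau,z)$. The equation becomes $\pa_\tau\theta=z\cdot\nabla\theta-\theta+G+f$. Multiply the right-hand side by a cut-off in $z$ which is supported in $||z|-1|<\delta_0$ and equals $1$ for $||z|-1|\le\delta_0/2$. This gives an equation
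\[
\pa_\tau\theta=G_1(\tau,z,\theta,\nabla\theta)+f_1\quad\text{on}\ \R^N .
\]
Here $G_1$ is bounded with all derivatives, $G_1(\tau,z,0,0)=0$, and all derivatives of $f_1$ are $O(e^{-M\tau})$ for every $M$.

Let $\theta_j$ be the backward solution with $\theta_j(j)=0$, given by the method of characteristics. It persists as long as its $C^2$ norm stays small. Differentiating in $z$ and integrating along characteristics, we get for $k\ge2$
\[
\|\theta_j(\tau)\|_{C^k}\le C_k\int_\tau^j\big(\|\theta_j\|_{C^k}+\|f_1\|_{C^k}\big)d\tau',
\]
where $C_k$ depends on $\theta_j$ only through a bound for its $C^{\max\{2,k-1\}}$ norm. Gronwall's inequality gives
\[
\|\theta_j(\tau)\|_{C^k}\le C_k\int_\tau^\infty e^{C_k(\tau'-\tau)}\|f_1(\tau')\|_{C^k}\,d\tau'=O(e^{-M\tau})\quad\text{for every}\ M.
\]
With $k=2$, this shows that $\theta_j$ exists on $[\tau_0,j]$ with $\tau_0$ independent of $j$. By induction the bounds hold there for every $k$, uniformly in $j$. The equation controls the $\tau$-derivatives, and a subsequence converges to the required solution.
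\end{proof}

We call $s\in q+S^{1-\rho}$ an {\it optical function} if $g(ds,ds):=g^{\alpha\beta}\pa_\alpha s\,\pa_\beta s=0$. For $\xi\ne0$ let $\mathcal H(t,x,\xi)$ be the larger root $\xi_0$ of $g^{\alpha\beta}\xi_\alpha\xi_\beta=0$. It is smooth and positively homogeneous of degree one in $\xi$. For $s\in q+S^{1-\rho}$ and large $t_0$, the equation $g(ds,ds)=0$ is equivalent to $\pa_ts=\mathcal H(t,x,\nabla s)$.

\begin{lemma}\label{lem:optical}
An optical function exists. If $s$ is one and $\varphi\in C^\infty(\mathbb S^{N-1})$, then there is an optical function in $s+\varphi(\omega)+S^{-\rho}$.
\end{lemma}
\begin{proof}
Suppose that $\sigma\in q+S^{1-\rho}$ and $E=g(d\sigma,d\sigma)\in S^m$ with $m\le-\rho$, $m\ne-1$. Solve $2Ly=E$ with $y\in S^{m+1}$. Since ${\bf m}(dq,dy)=-Ly$, we have
\[
g(d\sigma+dy,d\sigma+dy)\in S^{m-\rho}+S^{2m}\subset S^{m-\rho}.
\]
We iterate this step, starting from $\sigma=q$, $m=-\rho$ for the first assertion, and from $\sigma=s+\varphi$, $m=-1-\rho$ for the second (note that $L\varphi=0$). The order $-1$ never occurs because $\rho$ is irrational. An asymptotic sum $\sigma$ satisfies $\mathcal H(t,x,\nabla\sigma)-\pa_t\sigma\in S^{-\infty}$. Lemma \ref{lem:first}(ii) with $G=\mathcal H(t,x,\nabla\sigma+\xi)-\mathcal H(t,x,\nabla\sigma)$ removes this error.
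\end{proof}

Let $s$ be an optical function. We may assume that $\pa_ts,-\pa_rs\in[\frac12,2]$. For large $t$, a {\it strip} $\{s_0\le s\le s_1\}$ lies in $\{|q|\le Ct^{1-\rho}\}$, and its time slices have bounded radial width and volume $O(t^{N-1})$. The function $s$ is constant along its {\it rays}, the null geodesics tangent to its gradient. It is nondecreasing along every future-directed causal curve in $\Gamma$. Moreover,
\begin{equation}\label{sbelow}
\inf_{J\cap\Gamma}s>-\infty .
\end{equation}
Indeed, there is $t_2$ such that for $t\ge t_2$ the set $J$ avoids $\{q\le-\delta_0t/2\}$, by \eqref{cone}, and $s>0$ where $q\ge\delta_0t/2$. A causal curve in $J$, followed backward from a point of $\Gamma$, thus meets $\{t\le t_2\}$ or $\{q\ge\delta_0t/2\}$ before it leaves $\Gamma$. On both sets $s$ is bounded below.

For $F\in C^2(\R)$ the eikonal equation gives
\begin{equation}\label{transport}
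P^*(aF(s))=(\mathcal Ta)F'(s)+(P^*a)F(s),
\end{equation}
where $\mathcal Ta=-2g(ds,da)+(\tilde b^\alpha\pa_\alpha s-g^{\alpha\beta}\pa_\alpha\pa_\beta s)a$.

\begin{lemma}\label{lem:amp}
For $A\in C^\infty(\mathbb S^{N-1})$ and $M\in\mathbb N$ there are $a_0\in r^{-\nu}A(\omega)+S^{-\nu-\rho}$ and $a_j\in S^{-\nu-j}$ such that
\begin{equation}\label{hier}
\mathcal Ta_0=0,\qquad\mathcal Ta_j=-P^*a_{j-1}\quad(1\le j\le M).
\end{equation}
\end{lemma}
\begin{proof}
The operator $\mathcal T-2r^{-\nu}Lr^\nu$ maps $S^m$ to $S^{m-1-\rho}$. Let $f\in S^{m-\nu}$ with $m<-1$. Repeated use of Lemma \ref{lem:first}(i) and asymptotic summation solve $\mathcal Ta=f$ modulo $S^{-\infty}$ with $a\in S^{m+1-\nu}$. Lemma \ref{lem:first}(ii) makes the solution exact. We apply this to $f=-\mathcal T(r^{-\nu}A)\in S^{-\nu-1-\rho}$, and then successively to $f=-P^*a_{j-1}\in S^{-\nu-j-1}$.
\end{proof}

If $F\in C^2(\R)$ vanishes on $[s_1,\infty)$, we put $F_0=F$ and $F_j(\sigma)=\int_{s_1}^\sigma F_{j-1}$. Then \eqref{transport} and \eqref{hier} give
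\begin{equation}\label{rem}
P^*\sum_{j=0}^Ma_jF_j(s)=(P^*a_M)F_M(s).
\end{equation}
For large $M$ this remainder is both very small and very regular. Both properties are needed to correct it without destroying positivity near $s=s_1$.

\begin{proposition}\label{prop:Phi}
Fix $s$, $A$ and an interval $[s_0,s_2]$, and let $k=N+4$. There are $M$, $t_1$ and $C$ with the following property. If $s_1\in[s_0,s_2]$ and $F\in C^2(\R)$ vanishes on $[s_1,\infty)$, then there is a $C^2$ function $w$, vanishing for $s\ge s_1$, such that
\[
\Phi=\sum_{j=0}^Ma_jF_j(s)+w
\]
solves $P^*\Phi=0$ in $\Gamma\cap\{t\ge t_1,\ s\ge s_0\}$, and
\begin{equation}\label{w}
\|w(t)\|_{H^{k+1}}+\|\pa_tw(t)\|_{H^k}\le C\|F\|_{C^2([s_0-1,s_1])}\,t^{-\nu-1}.
\end{equation}
In the strip $s_0\le s\le s_1$ one has, with constants depending on $F$,
\begin{gather}
|\Phi-r^{-\nu}AF(s)|\lesssim t^{-\nu-\rho}\big(|F(s)|+(s_1-s)^3\big),\label{Phi1}\\
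|\pa_t\Phi-r^{-\nu}AF'(s)|\lesssim t^{-\nu-\rho},\qquad|\Phi|+|\pa\Phi|\lesssim t^{-\nu}.\label{Phi2}
\end{gather}
\end{proposition}
\begin{proof}
Let $\tilde P=\Box+\chi_1(q/t)(P^*-\Box)$, where $\chi_1\in C_0^\infty((-\frac12,\frac12))$ equals $1$ near $0$. For large $t$ this operator is uniformly hyperbolic on $\R^N$. The derivatives of its principal coefficients are $O(t^{-1})$. Its coefficients of order one and zero are $O(t^{-1})$ and $O(t^{-2})$ respectively, with all their derivatives. Hence $E(t)=\|\pa w(t)\|_{H^k}+t^{-1}\|w(t)\|_{L^2}$ obeys the energy inequality
\[
E(t)\le C_*\int_t^{t'}(\tau/t)^{C_*}\|\tilde Pw(\tau)\|_{H^k}\,d\tau
\]
whenever $w$ has zero Cauchy data at a time $t'>t$. Having fixed $C_*$, we choose $M\ge\max\{k,C_*\}$. We then take $t_1$ so large that, for $t\ge t_1$, the strip $s_0-2\le s\le s_2+1$ lies in $\Gamma\cap\{\chi_1=1\}$.

Let $f=-\chi_2(s)(P^*a_M)F_M(s)$, where $\chi_2$ is smooth, vanishes on $(-\infty,s_0-1]$ and equals $1$ on $[s_0,\infty)$. Then $\|f(t)\|_{H^k}\lesssim\|F\|_{C^2}t^{-M-2}$. By the energy inequality, the solutions of $\tilde Pw=f$ with zero data at $t'$ converge as $t'\to\infty$. The limit $w$ satisfies $E(t)\lesssim\|F\|_{C^2}t^{-M-1}$, which gives \eqref{w}. By \eqref{rem}, $P^*\Phi=0$ for $s_0\le s\le s_1$.

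The source $f$ vanishes in the region enclosed by the outgoing null hypersurface $s=s_1$. This region is a domain of determinacy for the backward problem, so $w=0$ there.

By \eqref{w} and Sobolev's inequality, $|\pa_r^3w|+|\pa w|\lesssim t^{-\nu-1}$. Taylor's formula at $s=s_1$ gives $|w|\lesssim t^{-\nu-1}(s_1-s)^3$. Since also $|F_j(s)|\lesssim(s_1-s)^3$ for $j\ge1$, we obtain \eqref{Phi1} and \eqref{Phi2}.
\end{proof}

\section{Conserved quantities at null infinity}\label{sec:Q}
We shall pair $\Phi$ only with functions that vanish for $s\le s_0+1$. We may therefore cut $\Phi$ off in $s_0<s<s_0+1$ and extend it by zero outside the strip.

\begin{lemma}\label{lem:Q}
Let $s$ be an optical function and $A\in C^\infty(\mathbb S^{N-1})$, and let $F\in C^2(\R)$ vanish on some $[s_1,\infty)$. Then the limit
\[
\ell_{s,A,F}(u_0,u_1)=\lim_{t\to\infty}\int_{\{x\,;\,(t,x)\in\Gamma\}}r^{-\nu}A(\omega)\big(F(s)\pa_tv-F'(s)v\big)\,dx
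\]
exists and defines a continuous linear functional on $C_0^\infty(\R^N)^2$. If $\Phi$ is as in Proposition \ref{prop:Phi} and $v=0$ for $s\le s_0+1$, $t\ge t_1$, then it equals $Q_\Phi(v;t)$ for all $t\ge t_1$.
\end{lemma}
\begin{proof}
By \eqref{sbelow} such an $s_0$ exists, and it can be fixed for all data supported in a given ball. By \eqref{green}, $Q_\Phi(v;t)$ is constant for $t\ge t_1$.

Consider the energy identity with multiplier $\pa_tv$ on the outer side of $s=s_1$. The flux through this null boundary has the favorable sign. The bulk terms are $O(t^{-1-\rho})(|\pa v|^2+|v|^2)$. In the strip, Poincar\'e's inequality in $r$ gives $\|v\|_{L^2}\lesssim\|\pa v\|_{L^2}$. By Gronwall's inequality both norms stay bounded. In view of \eqref{Phi1} and \eqref{Phi2}, the integral in the statement is therefore $Q_\Phi(v;t)+O(t^{-\rho})$. Continuity follows from that of $Q_\Phi(v;t_1)$.
\end{proof}

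\begin{definition}\label{def:R}
A pair $(u_0,u_1)$ belongs to $\mathcal R$ if $\ell_{s,A,F}(u_0,u_1)>0$ for some $s$, $A$, $F$ as in Lemma \ref{lem:Q} with $A\ge0$ and $F\ge0$.
\end{definition}
In Minkowski space, $\ell_{q,A,F}=2\iint AF\,\pa_s\psi\,ds\,d\omega$, where $\psi=\lim r^\nu v$ is Friedlander's radiation field \cite{F2}. The condition thus asks that the radiation field increase somewhere.

\begin{lemma}\label{lem:dense}
The set $\mathcal R$ is open and dense in $C_0^\infty(\R^N)^2$.
\end{lemma}
\begin{proof}
Openness is clear. Given $(u_0,u_1)$, choose $s$ and $\sigma$ with $s\ge\sigma$ on $J\cap\Gamma$. Take $0\le F\in C_0^\infty((\sigma-2,\sigma-1))$ with $F\not\equiv0$. Then $\ell=\ell_{s,1,F}$ vanishes at $(u_0,u_1)$.

Construct $\Phi$ with $s_0=\sigma-4$. If $t_1$ is large, \eqref{Phi1} shows that $\Phi(t_1)>0$ on some ball in $\{F(s)>0\}$. Let $\tilde v$ solve $P\tilde v=0$ with $\tilde v(t_1)=0$ and with $\n\tilde v(t_1)$ a nontrivial nonnegative bump function in that ball. Its data $(\tilde u_0,\tilde u_1)$ at $t=0$ are smooth and compactly supported, and $\ell(\tilde u_0,\tilde u_1)=Q_\Phi(\tilde v;t_1)>0$. Hence $(u_0,u_1)+\delta(\tilde u_0,\tilde u_1)\in\mathcal R$ for all $\delta>0$.
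\end{proof}

Next we treat nonnegative data. We write $J^\pm$ for the causal future and past. The speed of light is bounded on bounded time intervals, so the space-time is globally hyperbolic. We use two standard facts \cite[Lemma 14.22 and Proposition 10.46]{O}. First, the causal relation is closed. Second, the endpoints of a causal curve that is not a reparametrized null geodesic can be joined by a timelike curve.

\begin{proposition}\label{prop:pos}
Every pair satisfying \eqref{data} belongs to $\mathcal R$.
\end{proposition}
\begin{proof}
{\it Step 1: the first ray.}
Let $\hat s$ be an optical function. By \eqref{data}, $J$ contains points with arbitrarily large $r$. The radial curve $\dot r=1-Cr^{-\rho}$ from such a point is causal and satisfies $q=O(t^{1-\rho})$. The ray of $\hat s$ issuing from a late point of this curve stays in $J\cap\Gamma$. Together with \eqref{sbelow}, this shows that for large $t$ the minimum of $\hat s$ on the time slice of $J\cap\Gamma$ is attained in a fixed strip.

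This minimum is nonincreasing in $t$, as one sees by following rays forward. It is nondecreasing, as one sees by following causal curves in $J$ backward. It is therefore a constant $s_*$. Let $\gamma\subset J$ be the ray issuing from a minimum point. Along $\gamma$ we have $|d\omega/dt|\lesssim t^{-1-\rho}$, so $\omega$ tends to a limit $\omega_0$.

{\it Step 2: making the minimum nondegenerate.}
By Lemma \ref{lem:optical} there is an optical function $s=\hat s+D$ with $D\in|\omega-\omega_0|^2+S^{-\rho}$. Along a ray of $s$, the function $D$ is nonincreasing and has a nonnegative lower limit. Hence $D\ge0$ in any strip for large $t$. Along $\gamma$, the function $D$ is nondecreasing and tends to $0$. Hence $D=0$ and $dD=0$ on $\gamma$ for large $t$, and $\gamma$ is also a ray of $s$.

Use $(\hat s,\omega)$ as coordinates on a time slice of $\Gamma$. Then $\pa_{\hat s}D=O(t^{-1-\rho})$, and $D|_{\hat s=s_*}\to|\omega-\omega_0|^2$ in $C^2(\mathbb S^{N-1})$ as $t\to\infty$. Thus for large $t$ and $\hat s\ge s_*$,
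\[
s-s_*\ge\tfrac12(\hat s-s_*)+c|\omega-\omega(\gamma(t))|^2 .
\]
Fix a large $t_1$, admissible in Proposition \ref{prop:Phi} for $s$, $A=1$ and $[s_0,s_2]=[s_*-2,s_*+1]$, and such that $a_0(t_1)>0$. Write $\gamma(t_1)=(t_1,y_0)$. Then $s\ge s_*$ on $J\cap\Gamma\cap\{t\ge t_1\}$, and
\begin{equation}\label{quad}
s(t_1,y)\ge s_*+c|y-y_0|^2\quad\text{if}\ (t_1,y)\in J\cap\Gamma .
\end{equation}

{\it Step 3: extending $s$ to $t=0$ near $\gamma$.}
For $t\ge t_1$ the ray $\gamma$ lies on the boundary of $J$. Any causal curve from $\{0\}\times K$ to $(t_1,y_0)$, continued by $\gamma$, must therefore be an unbroken null geodesic. So there is exactly one such curve, namely the backward continuation of $\gamma$. Let $(0,x_0)$, with $x_0\in K$, be its initial point.

Consider the flow $\dot x=-\pa_\xi\mathcal H$, $\dot\xi=\pa_x\mathcal H$, whose trajectories project to null geodesics. Let $x(\tau;y)$ be the position at time $\tau$ of the trajectory passing through $(y,\nabla s(t_1,y))$ at time $t_1$. We claim that $\pa_yx(\tau;y_0)$ is invertible for every $\tau\in[0,t_1]$.

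Suppose that $Y\ne0$ lies in its kernel. The linearized flow then carries $(Y,\nabla^2s\,Y)$ at time $t_1$ to a vector $(0,\Xi)$ at time $\tau$. Let $(x_\tau,\xi_\tau)$ be the point at time $\tau$ of the trajectory over $\gamma$. Let $(y(\theta),\eta(\theta))$ be the image at time $t_1$ of $(x_\tau,\xi_\tau+\theta\Xi)$. Then
\[
(t_1,y(\theta))\in J,\qquad y'(0)=Y,\qquad \nabla s(t_1,y(\theta))-\eta(\theta)=O(\theta^2).
\]
Since $\mathcal H$ is homogeneous of degree one, the flow preserves the form $\xi\cdot dx$, so $\eta(\theta)\cdot y'(\theta)=0$. It follows that $\frac{d}{d\theta}s(t_1,y(\theta))=O(\theta^2)$. Thus $s(t_1,y(\theta))=s_*+O(|\theta|^3)$, which contradicts \eqref{quad}.

By the claim, the rays ending in a small ball $B$ around $y_0$ foliate a relatively open neighborhood $U$ of $\gamma$ in $[0,t_1]\times\R^N$. For $t\le t_1$ we now define $s$ on $U$ to be constant along these rays. It is smooth and solves $\pa_ts=\mathcal H(t,x,\nabla s)$, with $\nabla s\ne0$ and $\n s>0$.

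The set $J\cap J^-(\{(t_1,y_0)\})$ is a segment of $\gamma$, and the causal relation is closed. Hence there are a compact neighborhood $K'$ of $K$ and a closed ball $B'\subset B$ around $y_0$ such that
\begin{equation}\label{tube}
J^+(\{0\}\times K')\cap J^-(\{t_1\}\times B')\subset U .
\end{equation}

{\it Step 4: the sign.}
For $\delta\in(0,1]$ put $s_1=s_*+\delta$ and $F(\sigma)=(s_1-\sigma)_+^3$. Let $\Phi$ and $w$ be given by Proposition \ref{prop:Phi}. Fix $\chi\in C_0^\infty({\rm int}\,B')$ equal to $1$ near $y_0$. Let $\tilde a_j$ solve \eqref{hier} along the rays of $U$ with $\tilde a_j(t_1)=\chi a_j(t_1)$, and extend them by zero. These functions do not depend on $\delta$. They coincide with $a_j$ near $(t_1,y_0)$, and $\tilde a_0(0,x_0)>0$. Let $\tilde w$ solve
\[
P^*\tilde w=-(P^*\tilde a_M)F_M(s)\quad\text{in}\ [0,t_1]\times\R^N,\qquad(\tilde w,\pa_t\tilde w)(t_1)=\chi\,(w,\pa_tw)(t_1).
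\]
Then $\tilde\Phi=\sum_j\tilde a_jF_j(s)+\tilde w$ solves $P^*\tilde\Phi=0$. By \eqref{quad}, for small $\delta$ the Cauchy data of $\Phi$ and $\tilde\Phi$ at $t_1$ agree on $J$. Therefore
\[
\ell_{s,1,F}(u_0,u_1)=Q_\Phi(v;t_1)=Q_{\tilde\Phi}(v;0).
\]

Both $\tilde\Phi$ and $\tilde w$ are supported in the causal past of $\{(t_1,y)\,;\,y\in B',\ s\le s_1\}$. This has two consequences at $t=0$. First, by \eqref{quad} and closedness of the causal relation, the intersection of these supports with $K$ shrinks to $x_0$ as $\delta\to0$. Second, by \eqref{tube} and the monotonicity of $s$ along causal curves in $U$, both $\tilde w$ and $\pa\tilde w$ vanish on $\{s>s_1\}$ in a fixed neighborhood of $x_0$.

By \eqref{w} and the energy inequality on $[0,t_1]$, $(\tilde w,\pa_t\tilde w)(0)$ is bounded in $H^{k+1}\times H^k\subset C^4\times C^3$ uniformly in $\delta$. With $z=(s_1-s(0,x))_+$, Taylor's formula gives, near $x_0$ and uniformly for small $\delta$,
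\[
\tilde\Phi=\tilde a_0z^3+O(z^4),\qquad-\n\tilde\Phi=3\tilde a_0(\n s)z^2+O(z^3).
\]
Take a small ball $B_0$ around $x_0$, and then take $\delta$ small. We obtain
\[
Q_{\tilde\Phi}(v;0)\ge c\int_{B_0}(u_1z^3+u_0z^2)\,dx>0,
\]
because $z(x_0)=\delta>0$ and $x_0\in\supp(u_0+u_1)$.
\end{proof}

\section{The test function method}\label{sec:test}
Let $p'=p/(p-1)$. Fix $\zeta\in C^\infty(\R;[0,1])$ with $\zeta=1$ on $(-\infty,\frac12]$ and $\zeta=0$ on $[1,\infty)$, and put $\zeta_R(t)=\zeta(t/R)^{2p'}$. Then
\begin{equation}\label{zeta}
|\pa_t^k\zeta_R|\lesssim R^{-k}\zeta_R^{1/p},\qquad k=0,1,2 .
\end{equation}
By \eqref{cone}, test functions in \eqref{weak} need not have compact support in $x$. We begin with the concentration near the light cone.

\begin{lemma}\label{lem:low}
Assume {\bf(A1)} and {\bf(A2)}, and let $(u_0,u_1)\in\mathcal R$. There are $c,R_1,\ep_0>0$ such that for $\ep\le\ep_0$ and $R_1\le R<T_\ep$,
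\begin{equation}\label{low}
\int_{R/2}^R\int_{r\ge R/4}|u|^p\,dx\,dt\ge c\,\ep^pR^{N-\nu p}.
\end{equation}
\end{lemma}
\begin{proof}
Choose $s$, $A$, $F$ as in Definition \ref{def:R}, and $s_0<s_1$ such that $F=0$ on $[s_1,\infty)$ and $s\ge s_0+2$ on $J\cap\Gamma$. The number $\ell=\ell_{s,A,F}(u_0,u_1)$ is bilinear in $(A,F)$. It therefore stays positive when we replace $A$ by $A+\delta$ and $F$ by $F+\delta(s_1-\cdot)_+^3$ with small $\delta>0$. After this change, \eqref{Phi1} shows that $\Phi\ge0$ for $t\ge t_1$, provided that $t_1$ is large.

Let $\theta(t)\ge0$ be smooth, with $\theta=0$ for $t\le t_1$ and $\theta=1$ for $t\ge t_1+1$. For $R\ge2t_1+2$ we use $\Psi=\theta\zeta_R\Phi\ge0$ in \eqref{weak} and get
\[
0\le\int_{t_1}^{t_1+1}\!\!\int uP^*(\theta\Phi)\,dx\,dt+\int_{R/2}^R\int uP^*(\zeta_R\Phi)\,dx\,dt .
\]
By Proposition \ref{prop:local}, \eqref{green} and Lemma \ref{lem:Q}, the first term equals $-\ep\ell+O(\ep^p)$. In the second term, \eqref{Phi2} gives $|P^*(\zeta_R\Phi)|\lesssim R^{-1-\nu}$ on $J$. Its integrand is supported in a subset of $\{r\ge R/4\}$ of measure $O(R^N)$. By H\"older's inequality,
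\[
\ep\lesssim R^{-1-\nu+N/p'}\Big(\int_{R/2}^R\int_{r\ge R/4}|u|^p\,dx\,dt\Big)^{1/p},
\]
which is \eqref{low}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $p<\pS(N)$]
By Lemma \ref{lem:dense} and Proposition \ref{prop:pos}, it suffices to consider data in $\mathcal R$. Take $\psi\in C_0^\infty((\frac14,2)\times\{r>\frac18\};[0,1])$ equal to $1$ on $[\frac12,1]\times\{\frac14\le r\le2\}$, and let $\Psi=\psi(t/R,x/R)^{2p'}$. For large $R<T_\ep/2$, {\bf(A2)} gives $|P^*\Psi|\lesssim R^{-2}\Psi^{1/p}$. Then \eqref{weak} and Young's inequality yield
\begin{equation}\label{up}
\iint|u|^p\Psi\,dx\,dt\lesssim R^{N+1-2p'} .
\end{equation}
Comparing with \eqref{low} and using \eqref{cone}, we obtain
\[
\ep^p\lesssim R^{1-2p'+\nu p}=R^{-\gamma_{\rm S}(N,p)/(2(p-1))}.
\]
Letting $R\uparrow T_\ep/2$ proves \eqref{life}.
\end{proof}

The critical case rests on the next proposition.
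\begin{proposition}\label{prop:crit}
Let $p=\pS(N)$. Assume {\bf(A1)} and one of the following:
\begin{itemize}
\item[\rm(a)] {\bf(A2)} holds, $N\ge4$, and $\Omega_R=\{r\ge R/4\}$;
\item[\rm(b)] {\bf(A3)} holds and $\Omega_R=\R^N$.
\end{itemize}
Suppose that $\ep,\mu\in(0,1]$ and
\[
\int_{R/2}^R\int_{\Omega_R}|u|^p\,dx\,dt\ge\mu R^{N-\nu p}\quad\text{for}\ R_1\le R<T_\ep .
\]
Then $\log T_\ep\le C\mu^{1-p}$, with $C$ independent of $\ep$ and $\mu$.
\end{proposition}
\begin{proof}
The equation $\gamma_{\rm S}(N,p)=0$ gives
\begin{equation}\label{beta}
\beta_*:=N-\nu p=N+1-2p'=\nu-\frac1p>0 .
\end{equation}
In particular $(1+\rho)p'<\frac23(N+1)\le N$. Also $\beta_*\ge1$ if $N\ge4$.

Let $\kappa\in(0,\rho)$ be small, depending only on $N$ and $\rho$. Let $\Lambda$ be a large constant; the implicit constants below do not depend on it. It suffices to prove $\log T\lesssim\mu^{1-p}$ for every $T<T_\ep$ such that $\log T\ge\Lambda\mu^{1-p}$. Note that such a $T$ is large.

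{\it Step 1: flat test functions.}
In case (b) let $h$ be as in {\bf(A3)}. In case (a) we remove the interior by the logarithmic cut-off
\[
h(x)=\Big(1-\zeta\Big(\frac{2\log r}{\log T}\Big)\Big)^{2p'},
\]
which vanishes for $r\le T^{1/4}$ and equals $1$ for $r\ge T^{1/2}$.

Let $\phi(x)=\int_{\mathbb S^{N-1}}e^{x\cdot\omega}d\omega$. As in \cite{YZ}, $\Delta\phi=\phi$ and $1\lesssim\phi\lesssim(1+r)^{-\nu}e^r$. For $T^{1-\kappa}\le S\le R\le T$ put
\[
\Phi_S(t,x)=e^{-t/S}\phi(x/S),\qquad\Psi=\zeta_R\Phi_S .
\]
Then $\Box\Phi_S=0$, $|\pa^k\Phi_S|\lesssim S^{-k}\Phi_S$, and $\Phi_S\gtrsim1$ for $t\le S$. On $J_T=J\cap\{t\le T\}$ we have $r\le t+S$, by \eqref{cone} and $\kappa<\rho$. Hence
\begin{equation}\label{PhiS}
\Phi_S\lesssim(1+t/S)^{-\nu}e^{-|t-r|/(2S)}\quad\text{on}\ J_T .
\end{equation}

Leibniz's rule and \eqref{zeta} give
\[
|P^*(h\Psi)-h\Box\Psi|\lesssim(h\zeta_R)^{1/p}\Phi_S\,(W_0+W_1+W_2),
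\]
where $W_0=\langle x\rangle^{-\rho}S^{-2}+\langle x\rangle^{-1-\rho}S^{-1}$. In case (b) we have $W_1=W_2=0$, because $P^*h=0$. In case (a),
\[
W_1=r^{-2-\rho}\,{\bf1}_{\{r\ge T^{1/4}\}},\qquad W_2=(\log T)^{-1}r^{-2}\,{\bf1}_{\{T^{1/4}\le r\le T^{1/2}\}} .
\]
Here we used $|\nabla^kh|\lesssim(\log T)^{-1}r^{-k}h^{1/p}$ for $k=1,2$, and $r\le S$ on $\supp\nabla h$.

We have $\Phi_S\lesssim1$ on $J_T$, and $\Phi_S\lesssim e^{-t/S}$ on $\supp W_2$. Since $N-1-2p'=\beta_*-2$ and $\beta_*\ge1$ in case (a),
\begin{align*}
\iint_{J_T}W_0^{p'}\Phi_S&\lesssim T^{N+1-\rho p'}S^{-2p'}=S^{\beta_*}(T/S)^{N+1}T^{-\rho p'},\\
\iint_{J_T}W_1^{p'}\Phi_S&\lesssim T^{1-\rho p'/4}\,T^{\beta_*-1}\log T=S^{\beta_*}(T/S)^{\beta_*}T^{-\rho p'/4}\log T,\\
\iint_{J_T}W_2^{p'}\Phi_S&\lesssim S\,T^{(\beta_*-1)/2}(\log T)^{1-p'}\le S^{\beta_*}(\log T)^{-1/(p-1)}.
\end{align*}
Moreover $|Q_{h\Psi}(v;0)|\lesssim1$. As $T/S\le T^\kappa$ with $\kappa$ small, each of these four quantities is
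\[
\lesssim S^{\beta_*}(\log T)^{-1/(p-1)}\le\Lambda^{-1/(p-1)}\mu S^{\beta_*}.
\]
Finally, $|\Box\Psi|\lesssim(RS)^{-1}\zeta_R^{1/p}\Phi_S{\bf1}_{\{t\ge R/2\}}$. We use $h\Psi$ in \eqref{weak} and apply Young's inequality to the terms containing $W_j$. This gives
\begin{equation}\label{key}
\iint|u|^ph\zeta_R\Phi_S\lesssim\frac1{RS}\int_{R/2}^R\int|u|(h\zeta_R)^{1/p}\Phi_S+\Lambda^{-\frac1{p-1}}\mu S^{\beta_*}.
\end{equation}

{\it Step 2: comparison of two scales.}
Define
\[
X(R)=R^{-\beta_*}\int_{R/2}^R\int|u|^ph\,dx\,dt .
\]
The left-hand side of \eqref{key} is at least $cS^{\beta_*}X(S/2)$. For $R=S$, Young's inequality shows that it is at most $C(S^{N+1-2p'}+S^{\beta_*})$. Together with the hypothesis, this gives
\begin{equation}\label{X}
\mu\lesssim X(S/2)\lesssim1\quad\text{for}\ T^{1-\kappa}\le S\le T .
\end{equation}
By the lower bound, we can fix $\Lambda$ so large that the last term of \eqref{key} is absorbed into the left-hand side.

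Put $y=|t-r|/S$ and $\varpi(y)=y^{(p-1)/2}e^{-y/2}$. For $R/2\le t\le R$, \eqref{PhiS} gives
\[
\Phi_S\lesssim(S/R)^\nu\,\varpi(y)^{1/p}\,(y^{-1/2}e^{-y/2})^{1/p'} ,
\]
and $\int_{R/2}^R\int_{r\le2R}y^{-1/2}e^{-y/2}\,dx\,dt\lesssim R^NS$. H\"older's inequality in \eqref{key} therefore yields
\[
X(S/2)\lesssim S^{-\beta_*-1+\nu+1/p'}R^{-1-\nu+N/p'}\Big(\int_{R/2}^R\int|u|^ph\,\varpi(y)\,dx\,dt\Big)^{1/p}.
\]
By \eqref{beta}, the exponent of $S$ is $0$ and that of $R$ is $-\beta_*/p$. Thus
\begin{equation}\label{two}
X(S/2)^p\lesssim R^{-\beta_*}\int_{R/2}^R\int|u|^ph\,\varpi\Big(\frac{|t-r|}S\Big)dx\,dt .
\end{equation}

{\it Step 3: summation over scales.}
Let $j_0,\dots,j_1$ be the integers $j$ with $T^{1-\kappa}\le2^j\le T/2$. For $j_0\le k\le j_1$ put
\[
Y_k=\mu+\sum_{j_0\le j<k}X(2^j)^p .
\]
The sum $\sum_{j\in\mathbb Z}\varpi(2^{-j}y)$ is bounded uniformly in $y\ge0$. We sum \eqref{two} with $R=2^k$ over $S=2^{j+1}$, $j_0\le j<k$. With \eqref{X}, this gives $Y_k\lesssim X(2^k)\lesssim1$. Hence $Y_{k+1}\ge Y_k+cY_k^p$ for $j_0\le k<j_1$. Since the $Y_k$ are uniformly bounded,
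\[
Y_k^{1-p}-Y_{k+1}^{1-p}\ge Y_k^{1-p}\big(1-(1+cY_k^{p-1})^{1-p}\big)\ge c'>0 .
\]
Summing over $k$, we get $c'(j_1-j_0)\le\mu^{1-p}$. As $j_1-j_0\ge\kappa\log_2T-3$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $p=\pS(N)$]
By Lemma \ref{lem:low}, Proposition \ref{prop:crit} applies with $\mu=c\ep^p$. We use case (a) if $N\ge4$ and case (b) if $N\le3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In both cases {\bf(A1)}, {\bf(A3)} and \eqref{data} hold, with $h=(\det\gm)^{1/2}$, and $P^*(h\Psi)=hP\Psi$. Case (i) is thus contained in Theorem \ref{thm:main}.

In case (ii), {\bf(A2)} may fail for higher derivatives. We use the WKB approximation as a barrier instead; for a related use of comparison and exhaustion see \cite{ITW}. Extend $\lambda$ to a smooth positive function on $[0,\infty)$ and put $d=\int_0^r\lambda=r+O(r^{1-\rho})$. For large $r$,
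\[
|\nabla d|_\gm^2=1+O(d^{-1-\rho}),\qquad\Delta_\gm d=2\nu/d+O(d^{-1-\rho}).
\]
The first relation implies $J\subset\{d\le t+C\}$. Together they give
\[
(\Delta_\gm-1)\big[e^dd^{-\nu}(1\pm d^{-\rho/2})\big]=e^dd^{-\nu}\big(\mp\rho\,d^{-1-\rho/2}+O(d^{-1-\rho})\big).
\]
Let $\chi\ge0$ be a cut-off which vanishes near the origin and equals $1$ for large $r$. If $C_0$ is large, then
\[
\phi_\pm=\chi e^dd^{-\nu}(1\pm d^{-\rho/2})\pm C_0
\]
satisfy $\pm(\Delta_\gm-1)\phi_\pm\le0$ on $\R^N$. Solve $\Delta_\gm\phi=\phi$ on expanding balls with boundary values $\phi_+$. By the maximum principle and elliptic estimates, a subsequence converges to an entire solution $\phi_\gm$ with $\max\{\phi_-,0\}\le\phi_\gm\le\phi_+$. Hence $0<\phi_\gm\lesssim e^d(1+r)^{-\nu}$.

Use $\Psi=h\zeta_Re^{-t}\phi_\gm$ in \eqref{weak}. We have $Q_\Psi(v;0)=\int(u_0+u_1)\phi_\gm h\,dx>0$. Also $|P^*\Psi|\lesssim R^{-1}e^{-t}\phi_\gm{\bf1}_{\{R/2\le t\le R\}}$ for $R\ge1$, and
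\[
\int_{R/2}^R\int_{d\le t+C}(e^{-t}\phi_\gm)^{p'}dx\,dt\lesssim R^{N-\nu p'} .
\]
H\"older's inequality gives \eqref{low} with the $x$-integral taken over $\R^N$. If $p=\pS(N)$, Proposition \ref{prop:crit}(b) completes the proof. If $p<\pS(N)$, we use the test function $h\zeta_{2R}$, for which $Q_{h\zeta_{2R}}(v;0)\ge0$. This gives \eqref{up} with $\Psi=\zeta_{2R}$, and we conclude as before.
\end{proof}

\section*{Appendix}
\begin{proof}[Proof of Proposition \ref{prop:local}]
For large $r$, causal curves satisfy $|dx/dt|\le1+Cr^{-\rho}$. Comparison with the solution of $\dot{\bar r}=1+C\bar r^{-\rho}$ with large $\bar r(0)$ gives \eqref{cone}.

Fix $T$. Only the coefficients near the compact set $J_T=J\cap\{t\le T\}$ matter, so we may assume that $P=\Box$ for large $r$. Let $P^{-1}f$ be the solution of $Pw=f$ with zero Cauchy data at $t=0$. It is supported in $J$ if $f$ is. We use the local Strichartz estimate for strictly hyperbolic second order operators with smooth coefficients (see \cite{MSS,T}):
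\[
\|P^{-1}f\|_{L^{q_*}((0,T)\times\R^N)}\le C_T\|f\|_{L^{q_*'}((0,T)\times\R^N)} .
\]
Since $p\le\pS(N)<\frac{N+3}{N-1}$, the number $\theta=1/q_*'-p/q_*$ is positive. For measurable $Z\subset J_T$, H\"older's inequality gives
\[
\big\||u|^p-|\tilde u|^p\big\|_{L^{q_*'}(Z)}\le C|Z|^\theta\big(\|u\|_{L^{q_*}(Z)}+\|\tilde u\|_{L^{q_*}(Z)}\big)^{p-1}\|u-\tilde u\|_{L^{q_*}(Z)} .
\]
By uniqueness for the linear problem, \eqref{weak} is equivalent to $u=\ep v+P^{-1}|u|^p$. For small $\ep$, the right-hand side is a contraction on the ball of radius $2\ep\|v\|_{L^{q_*}(J_T)}$ in $L^{q_*}(J_T)$. As $T$ is arbitrary, this proves the existence statement and the bound for $u-\ep v$. The same two inequalities, applied on successive short time intervals, prove uniqueness.
\end{proof}

\end{document}
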